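# The shortest sensitivity intervals for a regression coefficient when a confounder is omitted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosman, Hansen and Holland (2010) allow for an omitted confounder by reporting the union of all confidence intervals that adjustment for it could have produced. Their formula describes that union exactly, but the union is longer than coverage requires. In the normal linear model we find, in finite samples, the shortest valid sensitivity interval among all procedures. It lies strictly inside the union and does not depend on the number of omitted variables. At conventional levels it is the unadjusted confidence interval exactly when the bound on the confounder's $t$-statistic for treatment is at most 1. When the bound on the confounder's relation to the outcome concerns a sample statistic rather than a parameter, we give a second interval. It too has finite-sample coverage and lies strictly inside the union, and it is asymptotically unimprovable. The method extends to joint regions for several coefficients.

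## 1. Introduction

### 1.1. Methodological context

A treatment effect estimated by least squares is open to the objection that some confounder $W$ was left out. A sensitivity analysis replies by bounding the relations of $W$ to treatment and outcome, and widening the confidence interval accordingly. Hosman, Hansen and Holland (2010), henceforth HHH, did this in closed form. Their Proposition 3.1 gives the union of the intervals that would result from restoring any $W$ within the bounds.

Later work has followed two paths. Cinelli and Hazlett (2020, 2025) recast the algebra in terms of two partial $R^2$ values. Their maximum bias-adjusted critical value describes the same union, and Tsao, Perry and Cinelli (2024) solve the companion problem of maximizing the $t$-statistic. Chernozhukov et al. (2022) and Freidling and Zhao (2023) instead bound population quantities and rely on large-sample or bootstrap inference. To our knowledge, neither path has identified the shortest valid interval in finite samples.

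For a normal estimator with known variance and a known bound on its bias, it is well understood that adding the bound to the usual margin of error is wasteful [Donoho (1994); Imbens and Manski (2004); Armstrong and Kolesár (2021)]. That argument does not apply directly here. The variance is unknown, the confounder inflates the standard error as it biases the estimate, and the realized bias is correlated with the sampling error.

We obtain four results. First, we find the shortest valid interval, with no restriction on how competing intervals are centered (Proposition 3.1). Second, we determine when it coincides with the ordinary interval, and otherwise locate the least favorable confounder. Third, we shorten HHH's intervals under exactly their hypotheses, keeping coverage simultaneously over all choices of bounds (Proposition 3.2). Fourth, we treat joint confidence regions (Section 4).

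The second result has a large-sample precursor. Kaplan and Liu (2025) consider a biased normal estimator whose mean squared error is known, and find numerically that the usual multiplier is safe at levels above 91.7%. Bakirov and Székely (2006) meet the same threshold for the $t$-test under unequal variances. That omitted variables lead to doubly noncentral distributions is classical; see Reiss (2016).

### 1.2. A case study

HHH estimated that right heart catheterization raises log length of hospital stay by 0.112, with standard error 0.0260 on 5700 degrees of freedom. They set bounds on $W$ by comparison with measured covariates, a practice they call benchmarking. In Section 3.1 one of their benchmarks that renders the effect insignificant ceases to do so.

## 2. Coverage when a variable is omitted

### 2.1. The model and the union interval

Suppose that
$$Y=X\gamma+Z\beta+W\delta+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n),\tag{1}$$
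where $X$, the treatment $Z$ and the unobserved $W$ are fixed and jointly of full column rank. Let $d=n-\operatorname{rank}(X)-1$, and let $W$ have $k\le d-1$ columns. Throughout, $d\ge3$ and $0<\alpha\le0.1$. We write $q_\nu$ for the upper $\alpha/2$ point of Student's $t_\nu$.

Regressing $Y$ on $(X,Z)$ gives the $Z$-coefficient $\hat b$, its standard error $\mathrm{SE}(\hat b)$ and the residual mean square $s^2$. HHH describe $W$ by two numbers. The *treatment confounding* $t_W\ge0$ is defined by
$$t_W^2=dR^2_{z\cdot w|x}/(1-R^2_{z\cdot w|x}),$$
where $R^2_{z\cdot w|x}$ is the partial $R^2$ of $Z$ on $W$ given $X$. When $k=1$, $t_W$ is the absolute $t$-statistic of $W$ in the regression of $Z$ on $(X,W)$. The second number, $\hat\rho_W^2$, is the fraction by which adding $W$ would reduce the residual sum of squares of $Y$.

For the *sensitivity zone* $t_W\le T$, $\hat\rho_W^2\le R$, HHH's Propositions 3.1 and 4.4 give the interval $\hat b\pm H_k(T,R)\,\mathrm{SE}(\hat b)$, where
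$$H_k(T,R)=\max_{0\le\rho\le\sqrt R}\Big\{T\rho+q_{d-k}C_k(T)\sqrt{1-\rho^2}\Big\},\qquad C_k(T)^2=\frac{d+T^2}{d-k}.\tag{2}$$
This multiplier increases with $k$. We write $H=H_1$ and $C=C_1$.

### 2.2. Statistic or parameter?

The number $t_W$ is fixed by the design, but $\hat\rho_W^2$ is random. Its parameter counterpart is
$$\rho^2=1-\sigma^2/\mathrm E(s^2).$$
A bound $R$ can refer to either, so there are two notions of validity.

An interval is *valid for the parameter zone* $(T,R)$ if it covers $\beta$ with probability at least $1-\alpha$ whenever $t_W\le T$ and $\rho^2\le R$.

A family of multipliers $c(T,R)$, nondecreasing in both arguments, is *sample-valid* if, for all $W$ and all parameter values,
$$\Pr\{|\hat b-\beta|\le c(t_W,\hat\rho_W^2)\,\mathrm{SE}(\hat b)\}\ge1-\alpha.$$
On a single event of probability at least $1-\alpha$, every correct guess of $(T,R)$ then gives an interval that covers. This holds even for guesses based on the data, and it is the guarantee that HHH's intervals carry.

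When $R=1$, the case of part (i) of HHH's proposition, both zones reduce to $t_W\le T$.

### 2.3. A canonical form

Let a superscript $\perp$ denote residuals from projection on $X$. Put
$$e_1=Z^\perp/\|Z^\perp\|,\qquad U=(Y-Z\beta)^\perp/\sigma,\qquad \mu=(W\delta)^\perp/\sigma.$$
Then $U\sim N(\mu,I)$ in a space of dimension $d+1$. Let $U_1$ and $m_1$ be the coordinates of $U$ and $\mu$ along $e_1$, and let $V$ and $m_2$ be the lengths of their remaining parts. Then
$$\Delta:=\frac{\hat b-\beta}{\mathrm{SE}(\hat b)}=\frac{\sqrt d\,U_1}{V},\qquad m_2^2=\frac{d\rho^2}{1-\rho^2},\qquad m_1^2\le\frac{t_W^2\rho^2}{1-\rho^2}.\tag{3}$$
The inequality holds because no vector in the span of $W^\perp$ has squared cosine with $e_1$ above $R^2_{z\cdot w|x}$. It is an equality when $k=1$. Equality is attainable at every rank, by adjoining columns that have zero coefficients and are orthogonal to $X$, $Z$ and the first column.

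## 3. Sensitivity intervals

For $0\le\rho<1$ put $\lambda=\rho^2/(1-\rho^2)$. Let $Q_1$ and $Q_2$ be independent chi-squared variables with $1$ and $d$ degrees of freedom and noncentralities $\lambda T^2$ and $\lambda d$. Define
$$K(T,\rho)=\text{the }1-\alpha\text{ quantile of }(dQ_1/Q_2)^{1/2}.$$
Thus $K^2$ is a doubly noncentral $F$ quantile, and $K(T,0)=q_d$. Since $dQ_1/Q_2\to T^2$ in probability as $\rho\to1$, setting $K(T,1)=T$ makes $K$ continuous on $[0,1]$. Put
$$c^*(T,R)=\max_{0\le\rho\le\sqrt R}K(T,\rho).$$

**Proposition 3.1.** *Assume (1), with $W$ of any given rank $k$, and let $T\ge0$ and $0<R\le1$.*

(i) *The interval $\hat b\pm c^*(T,R)\,\mathrm{SE}(\hat b)$ is valid for the parameter zone $(T,R)$. If any interval computed from $(X,Z,Y)$, possibly with randomization, is valid for this zone and never has length above $2c\,\mathrm{SE}(\hat b)$, then $c\ge c^*(T,R)$.*

(ii) *$c^*(T,R)<H_k(T,R)$.*

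(iii) *If $T\le1$ and $q_d^2\ge3d/(d+2)$, then $c^*(T,R)=q_d$. If $T=1$ and $q_d^2<3d/(d+2)$, then $c^*(T,R)>q_d$.*

(iv) *If $T>1$, there is a $\rho^*\in(0,1)$ such that $K(T,\cdot)$ increases strictly on $[0,\rho^*]$ and decreases strictly on $[\rho^*,1]$. Hence*
$$c^*(T,R)=K\big(T,\min\{\sqrt R,\rho^*\}\big)>q_d.$$

*Remarks.* (a) When $\alpha\le0.083$ we have $q_d^2>3$ for every $d$. At such levels the unadjusted interval is valid for the zone if and only if $T\le1$, however strongly $W$ affects the outcome. The threshold is natural: a column pointing in a random direction has expected $R^2_{z\cdot w|x}$ equal to $1/(d+1)$, and this value corresponds to $t_W=1$.

(b) Take $X$ empty, $Z$ constant and $W$ the indicator of one observation, so that $t_W=1$. Part (iii) then says that Student's 95% interval keeps its coverage when one observation is shifted by any fixed amount.

(c) Part (iv) parallels HHH's dichotomy. The least favorable confounder is at the corner of the zone for small $R$, and for large $R$ the bound on $\rho^2$ is slack.

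For the sample zone, let $\tau\sim t_{d-1}$ and define
$$L(T,\rho)=\text{the }1-\alpha\text{ quantile of }\big|T\rho+C(T)\sqrt{1-\rho^2}\,\tau\big|,\qquad \tilde c(T,R)=\max_{0\le\rho\le\sqrt R}L(T,\rho).$$
Computing $L$ requires only setting a sum of two $t$ tail areas equal to $\alpha$.

**Proposition 3.2.** *Assume (1).*

(i) *The family $\tilde c$ is sample-valid for $W$ of every rank. This remains true if $\varepsilon$ has any spherically symmetric law without an atom at $0$.*

(ii) *$\tilde c(T,R)<H_k(T,R)$ whenever $T,R>0$.*

(iii) *Let $d\to\infty$, let $T_d\ge0$ be any sequence, and let $c_d$ be any families that are sample-valid for $k=1$. Fix $\epsilon>0$ and $0<R_1<R_2<1$. For all large $d$ there is an $R\in[R_1,R_2]$ with*
$$c_d(T_d,R)>\tilde c(T_d,R)-\epsilon\,C(T_d).$$

*Remarks.* (a) For fixed $T$, both $c^*$ and $\tilde c$ converge as $d\to\infty$ to
$$c_\infty(T,R)=\max_{0\le\rho\le\sqrt R}\big\{1-\alpha\text{ quantile of }|T\rho+\sqrt{1-\rho^2}\,N|\big\},\tag{4}$$
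where $N$ is standard normal. For $\tilde c$ this is immediate. For $c^*$, note that $(1-\rho^2)Q_2/d$ has mean 1 and variance at most $2/d$, uniformly in $\rho$.

(b) In general no sample-valid family is shortest for all zones at once, so part (iii) cannot be replaced by an exact pointwise statement. To see this, suppose $T>q_{d-1}C(T)$. Then $\tilde c(T,0)<T\le c^*(T,1)$, so $\tilde c(T,R_0)<c^*(T,1)$ for some $R_0>0$. The family $c^*(T,1)$, which ignores $R$, is sample-valid, and it misses with probability exactly $\alpha$ when $k=1$, $t_W=T$ and $\rho=\rho^*$. A family lying below both it and $\tilde c$ would also miss on the event
$$\{\tilde c(T,R_0)<|\Delta|\le c^*(T,1),\ \hat\rho_W^2\le R_0\},$$
which has positive probability.

### 3.1. The case study revisited

Table 1 compares the multipliers at three of HHH's benchmarks. The calculation uses their rounded summary figures and takes the linear model at face value.

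**Table 1.** *The multipliers $H$ / $\tilde c$ for $d=5700$ and $\alpha=0.05$.*

| Benchmark | $T$ | $R=0.01$ | $R=0.1$ | $R=1$ |
|---|---|---|---|---|
| Immunosuppression | 0.4 | 1.99 / 1.96 | 2.00 / 1.96 | 2.00 / 1.96 |
| Weight | 6.1 | 2.57 / 2.27 | 3.79 / 3.49 | 6.41 / 6.32 |
| Cardiovascular evaluation | 8.5 | 2.81 / 2.50 | 4.56 / 4.26 | 8.73 / 8.66 |

The gains are moderate, reaching about 12% in this table. At $T=8.5$ and $R=0.1$, HHH's interval is $(-0.007,0.231)$. The new one is $(0.001,0.223)$, which narrowly excludes zero.

### 3.2. Basis for the intervals

Parts (iii) and (iv) of Proposition 3.1 rest on the shape of a doubly noncentral tail probability. We state the lemma with $p$ numerator degrees of freedom for use in Section 4. Its proof, and the remaining proofs, are in the Appendix. Auxiliary symbols are local to each proof.

**Lemma 3.3.** *Let $1\le p<d$ and $c>0$. Let $Q_1\sim\chi^2_p(\lambda T^2)$ and $Q_2\sim\chi^2_d(\lambda d)$ be independent, and put $P(\lambda)=\Pr(dQ_1/Q_2>c^2)$ for $\lambda\ge0$.*

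(1) *If $T^2>p$, then $P$ is either strictly increasing, or strictly increasing and then strictly decreasing.*

(2) *If $T^2=p$, then $P$ is nonincreasing when $c^2\ge(p+2)d/(d+2)$. Otherwise it is strictly increasing near $0$.*

**Proof of Proposition 3.1(iii) and (iv).** Take $p=1$. For $T=1$, part (iii) is Lemma 3.3(2) with $c=q_d$. For $T<1$ it follows because $Q_1$ is stochastically increasing in $T$.

Let $T>1$ and $\rho_1<\rho_2<\rho_3<1$. Lemma 3.3(1), applied with $c=\min\{K(T,\rho_1),K(T,\rho_3)\}$, gives $K(T,\rho_2)>c$. So $K(T,\cdot)$ is strictly quasiconcave. The same lemma with $c=q_d$ gives $K(T,\rho)>K(T,0)$ for small $\rho>0$.

As $\lambda\to\infty$, the variable $dQ_1-T^2Q_2$ has constant mean and diverging variance, and it is asymptotically normal. Hence $\Pr(dQ_1/Q_2>T^2)\to1/2$, and $K(T,\rho)>T=K(T,1)$ for $\rho$ near 1. The maximum is therefore interior and unique, which proves (iv). ∎

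**Proof of Proposition 3.2(i) and (ii).** Let $w$ be a unit vector in the span of $W^\perp$ such that $\mu$ is a multiple of $w$. The model holds with $w$ in place of $W$, and we have $t_w\le t_W$ and $\hat\rho_w^2\le\hat\rho_W^2$.

The quantile $L$ is nondecreasing in $T$, because the $1-\alpha$ quantile of $|u+v\tau|$ is nondecreasing in $u\ge0$ and in $v\ge0$. So for (i) it suffices to prove
$$\Pr\{|\Delta|>L(t_w,|\hat\rho_w|)\}\le\alpha.\tag{5}$$

Choosing the sign of $w$, write $w=e_1\sin\varphi+e_2\cos\varphi$, where $e_2\perp e_1$ is a unit vector and $\tan\varphi=t_w/\sqrt d$. Put
$$A=U\cdot(e_1\cos\varphi-e_2\sin\varphi),\qquad B=U\cdot w,$$
and let $S$ be the length of the part of $U$ orthogonal to $e_1$ and $e_2$. Set $y=A/S$. By rotational symmetry in the space orthogonal to $X$ and $w$, the variable $\tau=\sqrt{d-1}\,y$ has the $t_{d-1}$ law and is independent of
$$J=B\sin\varphi\cos\varphi/\sqrt{A^2+S^2}.$$

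Let $f=U\cdot e_2/S$, so that $\hat\rho_w=f/\sqrt{1+f^2}$. Direct substitution gives
$$f\sin\varphi=g(y):=J\sqrt{1+y^2}-y\sin^2\varphi$$
and
$$\Delta=\frac{\sqrt{d(1-\hat\rho_w^2)}}{\cos\varphi}\,\{y+g(y)\}=t_w\hat\rho_w+C(t_w)\sqrt{1-\hat\rho_w^2}\,\tau.\tag{6}$$

Let $G$ be the survival function of $y$. For a constant $u$, let $\nu(u)$ be the $1-\alpha$ quantile of $|y+u|$, and put $\pi(u)=G(\nu(u)-u)$. The function $\nu$ is even, and
$$\pi(u)+\pi(-u)=\alpha.$$
Implicit differentiation gives $|\nu'|<1$, so $\pi$ is continuous and increasing. By (6), the event in (5) occurs exactly when
$$G(y)<\pi(g(y))\qquad\text{or}\qquad G(-y)<\pi(-g(y)).$$
Since $\pi<\alpha<1/2$, the first alternative requires $y>0$ and the second requires $y<0$.

Condition on $J$. By symmetry we may assume $J\ge0$. Define
$$E_+=\{y>0:G(y)<\pi(g(y))\},\qquad E_-=\{y>0:G(y)<\pi(-g(-y))\}.$$
The conditional probability in question is $\Pr(y\in E_+)+\Pr(y\in E_-)$. Since $g(y)+g(-y)\ge0$, we have $E_-\subseteq E_+$. If $E_-$ is empty, the probability is at most $\Pr\{G(y)<\alpha\}=\alpha$.

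Otherwise let $y_\pm=\inf E_\pm$, so that $0\le y_+\le y_-$. Then
$$g(-y_-)\ge J\sqrt{1+y_-^2}\ge J\sqrt{1+y_+^2}\ge g(y_+).$$
By continuity and monotonicity, the probability is at most
$$G(y_+)+G(y_-)\le\pi(g(y_+))+\pi(-g(-y_-))\le\pi(g(y_+))+\pi(-g(y_+))=\alpha.$$
This proves (5).

For (ii), the triangle inequality gives $L(T,\rho)\le T\rho+q_{d-1}C(T)\sqrt{1-\rho^2}$. The inequality is strict for $0<\rho<1$, because $|\nu'|<1$. When $T,R>0$, the maximum in (2) is attained at neither $\rho=0$ nor $\rho=1$. Hence $L(T,\rho)<H(T,R)$ throughout $[0,\sqrt R]$, and (ii) follows by compactness. ∎

## 4. Extensions

### 4.1. Many omitted variables

HHH's multiplier grows with $k$, since each restored variable costs a degree of freedom. Neither $c^*$ nor $\tilde c$ involves $k$, so the analyst need not guess how many variables are missing. Moreover, the proofs use $W$ only through the column $W\delta$. It is therefore enough that the bounds hold for that one combination.

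### 4.2. Several treatment coefficients

Let $Z$ have $p$ columns, as when effects differ by subgroup. Put $d=n-\operatorname{rank}(X)-p$ and assume $p<d$. Define $t_W^2=dr^2/(1-r^2)$, where $r$ is the largest canonical correlation between $Z^\perp$ and $W^\perp$. Define $K$ and $c^*$ as before, but give $Q_1$ $p$ degrees of freedom. Let $F_{p,d}$ be the upper $\alpha$ point of the $F$ distribution.

**Corollary 4.1.** *Let $0<R\le1$. The ellipsoid $\{\beta:\|Z^\perp(\hat b-\beta)\|\le cs\}$ is valid for the parameter zone $(T,R)$ if and only if $c\ge c^*(T,R)$. If $pF_{p,d}\ge(p+2)d/(d+2)$, the ordinary $F$ ellipsoid is valid if and only if $T^2\le p$. For $T^2>p$, the conclusion of Proposition 3.1(iv) holds with $(pF_{p,d})^{1/2}$ in place of $q_d$.*

**Proof.** The relations (3) hold for $|\Delta|=\|Z^\perp(\hat b-\beta)\|/s$, with $U_1$ and $m_1$ now the lengths of the projections on the span of $Z^\perp$. The first claim follows because a noncentral chi-squared variable is stochastically increasing in its noncentrality, and equality in (3) is attainable. The other claims follow from Lemma 3.3 as in Section 3.2. ∎

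For $p>1$ we claim optimality only among these ellipsoids.

## 5. Summary

The union of adjusted confidence intervals can be shortened without loss of coverage whenever the zone permits any bias. For parameter zones, and for every zone that restricts treatment confounding alone, the shortest interval is given by a doubly noncentral $F$ quantile. At conventional levels, treatment confounding up to 1 requires no adjustment.

For bounds on the sample partial $R^2$, coverage and strict improvement hold in finite samples. Optimality there is asymptotic, and in general no family is exactly shortest for every zone. The results assume normal errors, or spherical errors in Proposition 3.2(i), and do not cover heteroskedasticity of unknown form.

## Appendix: Proofs

For $a\ge1/2$ define
$$F_a(y)=\sum_{i\ge0}\frac{y^i}{i!\,\Gamma(a+i)},\qquad \psi_a=\frac{F_{a+1}}{F_a}.$$
Then $F_a'=F_{a+1}$ and $yF_a''+aF_a'=F_a$, so
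$$y\psi_a'+a\psi_a+y\psi_a^2=1.\tag{7}$$
The function $\psi_a$ is a rescaled ratio of modified Bessel functions. Part (1) below is a known bound [Amos (1974)], and studying such ratios through their Riccati equations is an established technique [see Segura (2021)].

**Lemma A.1.** (1) *$y\psi_a(y)\ge(\sqrt{a^2+4y}-a)/2$ for $y\ge0$.*

(2) *If $1/2\le a<b$ and $A,B>0$, the derivative of $\log\{\psi_a(Ay)/\psi_b(By)\}$ vanishes at most once on $(0,\infty)$. If it vanishes, it passes from positive to negative there.*

**Proof.** Let a dot denote $y\,d/dy$. Put $\eta=-\dot\psi_a/\psi_a$, $\zeta=y\psi_a$ and $v=\dot\eta$. By (7), $\eta=a+\zeta-1/\psi_a$, and so
$$\dot\zeta=\zeta(1-\eta),\qquad v=\eta^2-a\eta+\zeta(1-2\eta).\tag{8}$$
Solving (7) in series gives
$$a\psi_a=1-\frac{y}{a(a+1)}+\frac{2y^2}{a^2(a+1)(a+2)}+O(y^3).$$
Hence, as $y\to0$,
$$\eta=\frac{y}{a(a+1)}+O(y^2),\qquad v=\eta-3\eta^2+\frac{4\eta^2}{a+2}+O(\eta^3).\tag{9}$$

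At a zero of $\eta$ we would have $v=\zeta>0$, so $\eta$ stays positive. With (7) this gives $a\psi_a+y\psi_a^2\ge1$, which is (1). Next, $\chi=1/2-\eta$ satisfies
$$\dot\chi=\eta(a-1/2)+(\eta-2\zeta)\chi\ge(\eta-2\zeta)\chi.$$
Since $\chi$ starts positive, it stays positive. Thus $0<\eta<1/2$.

Put $v_0(\eta)=\eta(1-\eta)(1-2\eta)$. Differentiating $v$ in (8) and eliminating $\zeta$ gives
$$\dot v=a\,\frac{v_0(\eta)-v}{1-2\eta}+M(\eta,v),\tag{10}$$
where
$$M(\eta,v)=(1+\eta)v-\frac{2v(v-\eta^2)}{1-2\eta}-\eta^2(1-\eta)$$
does not involve $a$.

By (9), $v>v_0(\eta)$ for small $y$. At a point where $v=v_0(\eta)$, the dot-derivative of $v-v_0(\eta)$ would be
$$(1-2\eta+2\eta^2)v_0-(1-6\eta+6\eta^2)v_0=4\eta(1-\eta)v_0>0.$$
So $v>v_0(\eta)>0$ everywhere, and $\eta$ increases from $0$ to $1/2$. We may therefore write $v=V_a(\eta)$, with $V_a$ smooth on $(0,1/2)$ and $\dot v=V_aV_a'$.

Let $a<b$. By (9), $V_a>V_b$ near $0$. At a first point where $V_a=V_b=v$, equation (10) would give
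$$v\,(V_a'-V_b')=(b-a)\frac{v-v_0}{1-2\eta}>0,$$
which is impossible. So $V_a>V_b$ throughout.

The dot-derivative of $\log\{\psi_a(Ay)/\psi_b(By)\}$ is $\eta_b(By)-\eta_a(Ay)$. At any zero of this difference, its own dot-derivative is $V_b-V_a<0$. This proves (2). ∎

**Proof of Lemma 3.3.** Put
$$a=\frac p2,\quad b=\frac d2,\quad \omega=\frac{T^2}{T^2+d},\quad x=\frac{c^2}{c^2+d},\quad \theta=\frac{\lambda(T^2+d)}2,$$
and let $A=\omega x$ and $B=(1-\omega)(1-x)$. Write $I(a,b)$ for the probability that a Beta$(a,b)$ variable exceeds $x$. Then $P=\mathrm E\,I(a+i,b+j)$, where $i$ and $j$ are independent Poisson variables with means $\theta\omega$ and $\theta(1-\omega)$.

We use the standard recurrences
$$I(a+1,b)-I(a,b)=\frac{x^a(1-x)^b\,\Gamma(a+b)}{\Gamma(a+1)\Gamma(b)},\qquad I(a,b+1)-I(a,b)=-\frac{x^a(1-x)^b\,\Gamma(a+b)}{\Gamma(a)\Gamma(b+1)}.$$
Differentiate the Poisson mixture, apply the recurrences, and write $\Gamma(a+b+i+j)$ as an integral. The result is
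$$\frac{dP}{d\theta}=e^{-\theta}x^a(1-x)^b\int_0^\infty u^{a+b-1}e^{-u}D(\theta u)\,du,\tag{11}$$
where
$$D(y)=F_a(Ay)F_b(By)\{\omega\psi_a(Ay)-(1-\omega)\psi_b(By)\}.$$
The sign of $D$ is that of
$$\Lambda(y)=\log\frac{\omega\psi_a(Ay)}{(1-\omega)\psi_b(By)},$$
and $\Lambda(0)=\log(T^2/p)$.

(1) Here $\Lambda(0)>0$. By Lemma A.1(2), either $D>0$ throughout, or $D$ changes sign once, from positive to negative, at some $y_0$. In the first case $P$ is strictly increasing. In the second we use the variation-diminishing argument of Karlin (1968). The right side of (11) is a positive multiple of
$$\int_0^\infty y^{a+b-1}e^{-(y-y_0)/\theta}D(y)\,dy.$$
This is strictly decreasing in $\theta$, because $(y-y_0)D(y)<0$ for $y\ne y_0$. Since (11) is positive at $\theta=0$, the claim follows.

(2) Here $\Lambda(0)=0$ and $\omega=a/(a+b)$, so
$$\Lambda'(0)=\frac{B}{b(b+1)}-\frac{A}{a(a+1)}=\frac1{a+b}\Big(\frac{1-x}{b+1}-\frac{x}{a+1}\Big).$$
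If $c^2>(p+2)d/(d+2)$, this is negative. Lemma A.1(2) then makes $\Lambda$ negative on $(0,\infty)$, so $P$ is decreasing. The case of equality follows by continuity in $c$. If $c^2<(p+2)d/(d+2)$, then $D(0)=0<D'(0)$, and (11) is positive for small $\theta>0$. ∎

The next lemma shows that moving the interval off center cannot help.

**Lemma A.2.** *Fix $\rho<1$ and take equality in (3), with $t_W=T$ and $m_1\ge0$. Let $\Theta=(\pm m_1+N)/V$, where the sign is equiprobable and the sign, $N$ and $V$ are independent. Put $\kappa=K(T,\rho)/\sqrt d$. Then $\Pr(|\Theta-x|\le\kappa)\le1-\alpha$ for every real $x$.*

**Proof.** Put $b=d/2$, $\bar v=(d+m_2^2)^{1/2}$ and $x_0=m_1/\bar v$. We first show that the density $h$ of $\Theta$ is nonincreasing on $[x_0,\infty)$. With $\phi$ the normal density,
$$-2h'(x)=\mathrm E\{V^2(xV-m_1)\phi(xV-m_1)\}+\mathrm E\{V^2(xV+m_1)\phi(xV+m_1)\}.$$
For $x>x_0$ the second term is nonnegative.

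Let $f_V$ be the density of $V$, let $\ell(v)=\log\{v^2f_V(v)\}$, and put $v_1=m_1/x<\bar v$. The function $(xv-m_1)\phi(xv-m_1)$ is odd about $v_1$ and positive to its right. So the first term is nonnegative provided that $\ell(v_1+u)\ge\ell(v_1-u)$ for $0<u<v_1$.

Now $f_V(v)\propto v^{d-1}e^{-v^2/2}F_b(m_2^2v^2/4)$, so Lemma A.1(1) gives
$$\ell'(v)\ge j(v):=\frac bv-v+\sqrt{\frac{b^2}{v^2}+m_2^2}.$$
The function $j$ is convex and decreasing, and $j(\bar v)=0$. Hence
$$\ell(v_1+u)-\ell(v_1-u)\ge2u\,j(v_1)\ge0,$$
as required.

A convex function of a Gaussian vector has median at most its mean [Kwapień (1994)]. Since $\mathrm EV\le\bar v$, it follows that $\Pr(V\le\bar v)\ge1/2$. The survival function $G$ of $\Theta$ therefore satisfies
$$G(x_0)\ge\tfrac12\Pr(N>0,\ V\le\bar v)\ge\tfrac18>\alpha.$$

By symmetry take $x\ge0$. Then
$$\Pr(|\Theta-x|>\kappa)=G(\kappa+x)+G(\kappa-x).$$
If $\kappa-x\ge x_0$, convexity of $G$ on $[x_0,\infty)$ makes this at least $2G(\kappa)=\alpha$. Otherwise it is at least $G(x_0)>\alpha$. ∎

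**Proof of Proposition 3.1(i).** Validity follows from (3), since $U_1^2$ is independent of $V$ and stochastically increasing in $m_1^2$.

For the converse we use the averaging device of Hunt and Stein [Lehmann and Romano (2005)]. Fix $\rho<1$ with $\rho^2\le R$, and scale $Z$ so that $\|Z^\perp\|=1$. In orthonormal coordinates the data are
$$Y_0=g+\sigma\varepsilon_0,\qquad \hat b=\beta+\sigma\xi,\qquad Y_2=\sigma V\Omega.$$
Here $Y_0$ is the component in the span of $X$, whose mean $g$ is unrestricted. The vector $Y_2$ is the residual, and $\Omega$ is its direction.

Average over the following configurations, all of which lie in the zone.

- Equality holds in (3) with $t_W=T$, and the sign of $m_1$ is equiprobable.
- The part of $\mu$ orthogonal to $e_1$ has a uniformly distributed direction.
- $\log\sigma$ is uniform on $[-M,M]$, and each coordinate of $(g,\beta)$ is uniform on $[-e^{2M},e^{2M}]$.

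These choices are made independently. Then $\xi/V$ is distributed as $\Theta$, and $\Omega$ is independent of $(g,\beta,\sigma,\varepsilon_0,\xi,V)$.

Write the midpoint of the competing interval as $\hat b-x\|Y_2\|$. Here $x$ is a function of the triple $(Y_0,\hat b,\log\|Y_2\|)$, of $\Omega$, and of any external randomization. Coverage implies $|\xi/V-x|\le c/\sqrt d$.

Given $(\varepsilon_0,\xi,V)$, the law of the triple differs in total variation from that of $(g,\beta,\log\sigma)$ by at most
$$\frac{\|\varepsilon_0\|_1+|\xi|}{2e^{M}}+\frac{|\log V|}{2M}.$$
So, up to a total variation error that vanishes as $M\to\infty$, the variable $x$ is independent of $\xi/V$. Therefore
$$1-\alpha\le\sup_x\Pr(|\Theta-x|\le c/\sqrt d).$$
The supremum is attained, and $\Theta$ has a positive density. If $c<K(T,\rho)$, Lemma A.2 would make the right side strictly less than $1-\alpha$. Hence $c\ge K(T,\rho)$, and by continuity $c\ge c^*(T,R)$. ∎

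**Proof of Proposition 3.1(ii).** Since $K(T,1)=T<H(T,1)$ and $H$ is nondecreasing in $R$, it suffices to show that $K(T,\rho)<H(T,\rho^2)$ for $\rho<1$. We use the inequality
$$(d-2)\,q_{d-1}^2\ge\tfrac52(d-1).\tag{12}$$
For $\alpha\le0.1$ it follows from $q_{d-1}^2>2.7$ when $d\ge15$, and from $q_{d-1}^2>3$ when $7\le d\le14$. For $d=3,4,5,6$ it follows from $q_{d-1}>2.9,\ 2.3,\ 2.1,\ 2.0$, respectively.

Put
$$t=\frac T{\sqrt d},\quad c=\frac{H(T,\rho^2)}{\sqrt d},\quad f=\frac\rho{\sqrt{1-\rho^2}},\quad y=q_{d-1}\sqrt{\frac{1+t^2}{d-1}}.$$
With equality in (3), we may write $U_1=tf\sqrt d+\varepsilon_1$ and $V^2=U_2^2+S^2$. Here $U_2=f\sqrt d+\varepsilon_2$ and $S\sim\chi_{d-1}$, and $\varepsilon_1,\varepsilon_2,S$ are independent. Because $H>q_d$,
$$\Pr(U_1<-cV)\le\Pr(\varepsilon_1>cV)<\alpha/2.$$
It remains to show that $\Pr(U_1>cV)\le\alpha/2$.

Let $\rho_0=\min\{\rho,\,t/\sqrt{t^2+y^2}\}$, the maximizer in (2). Then $c=t\rho_0+y\sqrt{1-\rho_0^2}$. Put $h_0=t-c\rho_0$. Either $h_0=0$, or $h_0>0$ and $\rho_0=\rho$. In both cases $c\sqrt{1-\rho_0^2}=y+h_0f$.

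Since $V\ge\rho_0U_2+\sqrt{1-\rho_0^2}\,S$, we have $\Pr(U_1>cV)\le\Pi(h_0)$, where
$$\Pi(h)=\Pr\{\varepsilon_1-(t-h)\varepsilon_2>(y+hf)S-hf\sqrt d\}.$$
As $\Pi(0)=\alpha/2$, it is enough to prove that $\Pi'\le0$ on $[0,h_0]$ when $h_0>0$.

Put $u=t-h$, $\kappa=y+hf$ and $\ell=(\kappa S-hf\sqrt d)/(1+u^2)$. On $[0,h_0]$,
$$f\kappa\le c\rho\le u\le t,\qquad \kappa hf\le c\rho(t-c\rho)\le t^2/4.\tag{13}$$
Differentiation shows that $-\Pi'(h)$ is a positive multiple of $\mathrm E^*\{f(S-\sqrt d)+u\ell\}$. Under $\mathrm E^*$, the variable $S$ has density proportional to $s^{d-2}e^{-As^2/2+Bs}$, with
$$A=1+\frac{\kappa^2}{1+u^2},\qquad B=\frac{\kappa hf\sqrt d}{1+u^2}.$$

Let $m=\mathrm E^*(S+\kappa\ell)=A\,\mathrm E^*S-B$. Integration by parts and Jensen's inequality give
$$m=(d-2)\,\mathrm E^*(1/S)\ge(d-2)/\mathrm E^*S.$$
Thus $m>0$ and $m(m+B)\ge(d-2)A$. By (13) and (12),
$$(1+u^2)\{(d-2)A-d-B\sqrt d\}=(d-2)\kappa y-2\kappa hf-2(1+u^2)\ge(d-2)y^2-\tfrac52(1+t^2)\ge0.$$
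Hence $m(m+B)\ge\sqrt d(\sqrt d+B)$, and so $m\ge\sqrt d$.

If $\mathrm E^*\ell$ were negative, we would have $\mathrm E^*S<hf\sqrt d/\kappa<\sqrt d$, and then $m<\sqrt d$. So $\mathrm E^*\ell\ge0$. Using $u\ge f\kappa$, we conclude that
$$\mathrm E^*\{f(S-\sqrt d)+u\ell\}\ge f(m-\sqrt d)\ge0.\qquad∎$$

**Proof of Proposition 3.2(iii).** Suppose that along a subsequence
$$c_d(T_d,R)\le\tilde c(T_d,R)-\epsilon\,C(T_d)\quad\text{for all }R\in[R_1,R_2].$$
We may assume that $T_d$ converges in $[0,\infty]$. Take $k=1$ and $t_W=T_d$, with $\mu$ a nonnegative multiple of $w$ and with $\rho$ fixed. Then $\hat\rho_w\to\rho$ in probability.

First let $T_d\to T<\infty$. Then $C(T_d)\to1$ and $\tilde c(T_d,R_2)\to c_\infty(T,R_2)$. Choose $\rho<\sqrt{R_2}$ at which the quantile in (4) exceeds $c_\infty(T,R_2)-\epsilon/2$. By (6), $\Delta$ converges in law to $T\rho+\sqrt{1-\rho^2}N$. With probability tending to one,
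$$c_d(T_d,\hat\rho_w^2)\le c_d(T_d,R_2)\le c_\infty(T,R_2)-3\epsilon/4.$$
The probability of a miss therefore eventually exceeds $\alpha$, a contradiction.

Now let $T_d\to\infty$, and write $C=C(T_d)$. Then $\eta_d:=q_{d-1}C/T_d\to0$. Let $z$ be the upper $\alpha$ point of the normal law, and let $R\in[R_1,R_2]$.

- For $r\le\sqrt R-\eta_d$, we have $L(T_d,r)\le T_dr+q_{d-1}C\le T_d\sqrt R$.
- For $\sqrt R-\eta_d\le r\le\sqrt R$, the lower tail in the definition of $L$ is negligible, so $L(T_d,r)=T_dr+\{z+o(1)\}C\sqrt{1-r^2}$.

Hence, uniformly in $R\in[R_1,R_2]$,
$$\tilde c(T_d,R)\le T_d\sqrt R+\{z+o(1)\}C\sqrt{1-R}.$$
Choose $\rho^2\in(R_1,R_2)$. By (6), outside an event of vanishing probability, the interval misses whenever $\tau>z-\epsilon/2$. The probability of this tends to a limit above $\alpha$, again a contradiction. ∎
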